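\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SG}{\mathcal{SG}}

\begin{document}

\title[Extrema of eigenfunctions along edges]{A sign count for the extrema of Laplacian eigenfunctions along edges in the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Qiu and Tian on the exact number of local extrema of a Laplacian eigenfunction along an edge in the Sierpinski gasket. The normal derivative at the midpoint of an edge is the sum of those at the endpoints divided by $3-\lambda_k$, where $\lambda_k$ is a graph eigenvalue. This reduces the theorem to counting sign changes in a row of numbers. The same rule gives the monotonicity criteria, the behavior at the endpoints, and the formulas conjectured by Dalrymple, Strichartz and Vinson.
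\end{abstract}

\maketitle

\section{Introduction}

The Laplacian on the \textit{Sierpinski gasket}, constructed analytically by Kigami \cite{K1}, is the basic example in analysis on fractals. Its Dirichlet and Neumann eigenfunctions can be computed level by level through \textit{spectral decimation}, a method due to Rammal and Toulouse \cite{RT} and made rigorous by Shima \cite{Sh} and by Fukushima and Shima \cite{FS}. Since the gasket contains line segments, one may ask how often an eigenfunction oscillates along them. Qiu and Tian \cite{QT} found the exact answer, and our purpose is to give a simpler proof of it.

Let $q_0,q_1,q_2$ be the lower left, lower right and top vertices of an equilateral triangle, and let $F_i(x)=\frac12(x+q_i)$. The gasket $\SG$ is the non-empty compact set with $\SG=\bigcup_{i=0}^2F_i\SG$. The image of $\SG$ under a composition of $m$ of the maps $F_i$ is an \textit{$m$-cell}. It has three vertices, and the segments joining them are \textit{$m$-edges}. Write $V_m$ for the set of vertices of all $m$-cells, $V_*=\bigcup_mV_m$, and $x\sim_my$ if $x,y$ are the endpoints of an $m$-edge. The \textit{graph Laplacians} and the \textit{Laplacian} are
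\begin{equation*}
\Delta_mu(x)=\sum_{y\sim_mx}\big(u(y)-u(x)\big)\quad(x\in V_m\setminus V_0),\qquad \Delta u=\frac32\lim_{m\to\infty}5^m\Delta_mu.
\end{equation*}
A continuous function $h$ is \textit{harmonic} if $\Delta h=0$, and a continuous $u\neq0$ is an \textit{eigenfunction} if $-\Delta u=\lambda u$. See \cite{K2,St} for background. The only result that we use without proof is spectral decimation, in the following form (\cite{FS}, \cite[Sections 3.2 and 3.3]{St}).

\begin{proposition}\label{prop}
Let $u$ be a non-constant Dirichlet or Neumann eigenfunction with eigenvalue $\lambda$. There are an integer $m_0$ and numbers $\lambda_k\in(0,6]$, $k\geq m_0$, with $\lambda_k\neq2,5,6$ for $k>m_0$, such that $-\Delta_ku=\lambda_ku$ on $V_k\setminus V_0$ and
\begin{equation}\label{dec}
\lambda_k=\lambda_{k+1}(5-\lambda_{k+1}),\qquad\lambda=\frac32\lim_{k\to\infty}5^k\lambda_k.
\end{equation}
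Thus $\lambda_{k+1}=\frac12\big(5+\varepsilon_{k+1}\sqrt{25-4\lambda_k}\big)$, with signs $\varepsilon_{k+1}=\pm1$ that are eventually $-1$. If $p_0,p_1,p_2$ are the vertices of a $k$-cell in any order, $k\geq m_0$, and $p_{01}$ is the midpoint of $p_0$ and $p_1$, then
\begin{equation}\label{ext}
u(p_{01})=\frac{(4-\lambda_{k+1})\big(u(p_0)+u(p_1)\big)+2u(p_2)}{(2-\lambda_{k+1})(5-\lambda_{k+1})}.
\end{equation}
Conversely, if $m\geq m_0$ and $\lambda_m<6$, then every sequence of signs $\{\varepsilon_k\}_{k>m}$ that is eventually $-1$ continues $u|_{V_m}$, through these formulas, to an eigenfunction with the same boundary condition.
\end{proposition}

The least such $m_0$ is the \textit{level of birth}, and $u$ belongs to the \textit{$6$-series} if $\lambda_{m_0}=6$. The least $m_1>m_0$ with $\varepsilon_k=-1$ for all $k\geq m_1$ is the \textit{level of fixation}. Since $\lambda_k=6$ forces $\lambda_{k+1}=3$ and $\varepsilon_{k+1}=1$, we have $\lambda_m<6$ whenever $m\geq m_1-1$. Harmonic functions satisfy the same equations for all $k\geq0$, with $\lambda_k=0$ and $\varepsilon_{k+1}=-1$.

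By an \textit{extremum} of $f$ along a segment $L$ we mean a local maximum or minimum of $f|_L$ at an interior point of $L$. We write $N^L(f)$ for the number of such points. Dalrymple, Strichartz and Vinson \cite{DSV} showed that a non-constant harmonic function has at most one extremum along an edge, and gave a sufficient condition for monotonicity. Demir, Dzhafarov, Ko\c{c}ak and \"Ureyen \cite{DDKU} proved that the condition is necessary, and studied the derivatives of the restriction.

For eigenfunctions, numerical evidence led in \cite{DSV} to a conjecture about three Dirichlet families. Let $y_i$ be the midpoint of the side opposite to $q_i$. The families, each indexed by $n\geq0$ in order of increasing eigenvalue, continue the following data, where all unlisted values are $0$.
\begin{itemize}
\item $\psi_n^{(2)}$: on $V_1$, with $\lambda_1=2$, the value $1$ at $y_0,y_1,y_2$.
\item $\psi_n^{(5)}$: on $V_1$, with $\lambda_1=5$, the values $1$ at $y_1$ and $-1$ at $y_0$.
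\item $\psi_n^{(6)}$: on $V_2$, with $\lambda_2=6$ (so $\lambda_3=3$), the values $2$ at $y_2$, $-1$ at the four points $x\sim_2y_2$, and $1$ at the midpoints of $\overline{q_0y_1}$ and $\overline{q_1y_0}$.
\end{itemize}

Qiu and Tian settled the conjecture by treating all eigenfunctions at once. For an edge $E$ with endpoints $p_0,p_1$ and midpoint $p_{01}$, they consider
\begin{equation*}
r^E(f)=\frac{f(p_1)-f(p_{01})}{f(p_{01})-f(p_0)}\in\mathbb R\cup\{\infty\},\qquad
\alpha^E(f)=\lim_{l\to\infty}\frac{|f(x_l)-f(p_0)|}{|x_l-p_0|},
\end{equation*}
where $x_l=p_0+2^{-l}(p_1-p_0)$, and also $\beta^E(f)$, which is $\alpha^E(f)$ with $p_0$ and $p_1$ exchanged. We shall prove all four theorems of \cite{QT}. The first two describe the case without oscillation.

\begin{theorem}\label{thm1}
Along an edge $E$, a non-constant harmonic function $h$ is strictly monotone if $r^E(h)\in[\frac14,4]$, and has exactly one extremum if not. Both $\alpha^E(h)$ and $\beta^E(h)$ are infinite, except that $\alpha^E(h)=0$ if $r^E(h)=4$ and $\beta^E(h)=0$ if $r^E(h)=\frac14$.
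\end{theorem}

\begin{theorem}\label{thm2}
Suppose a Dirichlet or Neumann eigenfunction $u$ is non-constant on an $m$-edge $E$, where $m\geq m_1-1$. Then the conclusions of Theorem \ref{thm1} hold for $u$, with $4$ and $\frac14$ replaced by $4-\lambda_{m+1}$ and $\frac1{4-\lambda_{m+1}}$.
\end{theorem}

The main theorem is the following one. Here $[x]$ is the integer part of $x$.

\begin{theorem}\label{thm3}
Suppose a Dirichlet or Neumann eigenfunction $u$ is non-constant on an $m$-edge $E$, where $m\geq m_0$, and $m>m_0$ in the case of the $6$-series. List the eigenfunctions continuing $u|_{V_m}$ as $\psi_0,\psi_1,\dots$ in order of increasing eigenvalue, and put $\kappa=4-\frac12\big(5-\sqrt{25-4\lambda_m}\big)$. Then
\begin{equation*}
N^E(\psi_n)=
\begin{cases}
2[\frac{n+1}{2}],&\text{if }\frac1\kappa<r^E(\psi_0)<\kappa,\\
n,&\text{if }r^E(\psi_0)\in\{\frac1\kappa,\kappa\},\\
2[\frac n2]+1,&\text{otherwise}.
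\end{cases}
\end{equation*}
\end{theorem}

The last theorem is the conjecture of \cite{DSV}.

\begin{theorem}\label{thm4}
Along the bottom edge $\overline{q_0q_1}$, the functions $\psi_n^{(2)}$, $\psi_n^{(5)}$ and $\psi_n^{(6)}$ have $2n+1$, $4[\frac n2]+2$ and $8n+3$ extrema, respectively. Along the left edge $\overline{q_0q_2}$, the function $\psi_n^{(5)}$ has $2[\frac n2]+n+1$ extrema.
\end{theorem}

The proof in \cite{QT}, which is the only earlier proof of Theorem \ref{thm3} known to us, follows the ratio $r^E$ under a sequence of M\"obius maps. Its central step \cite[Lemma 3.6]{QT} compares two eigenfunctions whose signs $\varepsilon_k$ differ in one place. It uses an auxiliary cell, eight graphs of M\"obius maps, and separate arguments for $\lambda_{m_0}=2$ and $5$. We work instead with a single eigenfunction and a multiple $g$ of its normal derivative. If $[x,y]$ is a $k$-edge with midpoint $z$, then
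\begin{equation*}
u(y)-u(x)=C_k\big(g(x)+g(y)\big),\qquad g(z)=\frac{g(x)+g(y)}{3-\lambda_{k+1}}.
\end{equation*}
The first formula turns extrema of $u$ into sign changes of $g$. In the second, the denominator has the sign $-\varepsilon_{k+1}$. So, zeros aside, an edge carrying $w\in\{0,1\}$ sign changes carries $w$ of them after subdivision if $\varepsilon_{k+1}=-1$, and $2-w$ if $\varepsilon_{k+1}=1$. This observation replaces the iteration of M\"obius maps and the comparison lemma, and it makes no distinction between the series.

Several ingredients have appeared before. DeGrado, Rogers and Strichartz \cite[Section 2]{DRS} showed that the expression (\ref{D}) defining $g$ is proportional to the normal derivative, and the computation of (\ref{scale}) is essentially theirs. For harmonic functions, Lemma \ref{rule} is equivalent to identities that Hino, Inui and Nitta \cite[Section 4.1]{HIN} use to prove unimodality in every dimension. The reflection $n\mapsto2^q-1-n$ of Lemma \ref{order}, and a matching relation between numbers of extrema, are already in \cite{QT}. The midpoint rule is a weighted form of the rule generating Stern's diatomic array. What we add is this rule for eigenfunctions, and the sign count that follows from it.

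In Section 2 we construct $g$ and deduce Theorems \ref{thm1} and \ref{thm2}. Section 3 contains the sign count and the proof of Theorem \ref{thm3}, and Section 4 that of Theorem \ref{thm4}.

\section{Normal derivatives along edges}

Fix $m$, and let $u$ be either a harmonic function or an eigenfunction as in Proposition \ref{prop} with $m\geq m_0$ and $\lambda_m<6$. By induction, for $k>m$ we have $\lambda_k\in[0,2)$ if $\varepsilon_k=-1$, and $\lambda_k\in(3,5)$ if $\varepsilon_k=1$. Hence
\begin{equation}\label{sign}
\sgn(3-\lambda_k)=-\varepsilon_k,\qquad C_k:=\prod_{j=m+1}^k\frac{3-\lambda_j}{5-\lambda_j}\neq0.
\end{equation}
We set $C_m=1$. For a $k$-cell $K$ with vertices $p_0,p_1,p_2$ in any order, $k\geq m$, put
\begin{equation}\label{D}
D_K(p_0)=\frac{2u(p_1)+2u(p_2)-(4-\lambda_k)u(p_0)}{6-\lambda_k}.
\end{equation}

Let $L$ be an oriented line segment which is a union of $m$-edges. We call the points of $L\cap V_*$ its \textit{vertices}, and write an edge in $L$ as $[x,y]$ with $x$ before $y$. Only the case of a single $m$-edge is needed before Section 4.

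\begin{lemma}\label{rule}
There is a function $g$ on the vertices of $L$ such that, for every $k\geq m$ and every $k$-edge $[x,y]\subset L$ with midpoint $z$,
\begin{align}
u(y)-u(x)&=C_k\big(g(x)+g(y)\big),\label{inc}\\
g(z)&=\frac{g(x)+g(y)}{3-\lambda_{k+1}}.\label{mid}
\end{align}
If $k=m$ and $K$ is the $m$-cell containing $[x,y]$, then $g(x)=D_K(x)$ and $g(y)=-D_K(y)$. In particular, $g|_{L\cap V_m}$ depends only on $u|_{V_m}$ and $\lambda_m$.
\end{lemma}

\begin{proof}
For each $k$-edge $[x,y]\subset L$, contained in the $k$-cell $K$, set $g_k(x)=D_K(x)$ and $g_k(y)=-D_K(y)$. This is consistent, because at a vertex $x$ shared by two $k$-cells $K,K'$ we have
\begin{equation*}
(6-\lambda_k)\big(D_K(x)+D_{K'}(x)\big)=2\big(\Delta_ku(x)+\lambda_ku(x)\big)=0.
\end{equation*}
Directly from (\ref{D}),
\begin{equation}\label{sum}
g_k(x)+g_k(y)=u(y)-u(x).
\end{equation}

Write $\mu=\lambda_{k+1}$. By (\ref{dec}), $4-\lambda_k=(1-\mu)(4-\mu)$ and $6-\lambda_k=(2-\mu)(3-\mu)$. Also $4-(2-\mu)(5-\mu)=-(1-\mu)(6-\mu)$. Let $p_0$ be any vertex of $K$, let $K_0\subset K$ be the $(k+1)$-cell at $p_0$, and write $u_i=u(p_i)$. Then (\ref{ext}) gives
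\begin{equation}\label{scale}
\begin{aligned}
D_{K_0}(p_0)&=\frac{2(6-\mu)(u_1+u_2)+(4-\mu)\big(4-(2-\mu)(5-\mu)\big)u_0}{(6-\mu)(2-\mu)(5-\mu)}\\
&=\frac{2u_1+2u_2-(4-\lambda_k)u_0}{(2-\mu)(5-\mu)}=\frac{3-\mu}{5-\mu}D_K(p_0).
\end{aligned}
\end{equation}
So $g=g_k/C_k$ does not depend on $k$, and (\ref{sum}) becomes (\ref{inc}). Finally, the increment of $u$ over $[x,y]$ is the sum of the increments over its halves. By (\ref{inc}), this reads
\begin{equation*}
(5-\mu)\big(g(x)+g(y)\big)=(3-\mu)\big(g(x)+2g(z)+g(y)\big),
\end{equation*}
which is (\ref{mid}).
\end{proof}

The three cases in Theorem \ref{thm3} are the three possible signs of $g(p_0)g(p_1)$.

\begin{lemma}\label{ratio}
Let $E=[p_0,p_1]\subset L$ be an $m$-edge with $a=g(p_0)$ and $b=g(p_1)$ not both zero. Suppose $\varepsilon_{m+1}=-1$, and put $\kappa=4-\lambda_{m+1}$. Then $r=r^E(u)$ satisfies
\begin{equation*}
r=\kappa\iff a=0,\qquad r=\tfrac1\kappa\iff b=0,\qquad\tfrac1\kappa<r<\kappa\iff ab>0.
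\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{inc}) and (\ref{mid}), $r=\frac{a+\kappa b}{\kappa a+b}$. As $\kappa>1$, the map $t\mapsto\frac{1+\kappa t}{\kappa+t}$ is a bijection of $\mathbb R\cup\{\infty\}$ which takes $[0,\infty]$ increasingly onto $[\frac1\kappa,\kappa]$. Take $t=b/a$.
\end{proof}

\begin{lemma}\label{limit}
Let $x$ be a vertex of $L$, and for large $k$ let $x_k\sim_kx$ be its neighbor in $L$ on a fixed side. Then $g(x_k)\to\frac12g(x)$.
\end{lemma}

\begin{proof}
Put $e_k=g(x_k)-\frac12g(x)$. By (\ref{mid}), $(3-\lambda_{k+1})e_{k+1}=e_k+\frac12\lambda_{k+1}g(x)$. Since $\lambda_k\to0$, we get $|e_{k+1}|\leq\frac12|e_k|+o(1)$, and so $e_k\to0$.
\end{proof}

\begin{lemma}\label{shape}
Let $k\geq m$, and suppose $\varepsilon_j=-1$ for all $j>k$. Let $I=[x,y]\subset L$ be a $k$-edge with $g(x),g(y)$ not both zero. Then $u$ is strictly monotone on $I$ if $g(x)g(y)\geq0$, and has exactly one extremum along $I$ if $g(x)g(y)<0$.
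\end{lemma}

\begin{proof}
The numbers $C_j$, $j\geq k$, all have the same sign. So if $g$ has a fixed non-zero sign at the vertices inside a subinterval of $I$, then by (\ref{inc}) and continuity $u$ is strictly monotone on that subinterval, in the direction given by the sign of $C_kg$. Moreover, each subdivision of $I$ inserts between two adjacent values of $g$ a positive multiple of their sum.

If $g(x)g(y)\geq0$, it follows that $g$ has the sign of $g(x)+g(y)$ at all vertices inside $I$, and we are done. Otherwise, say $g(x)>0>g(y)$. By induction, at each level the values of $g$ along $I$ consist of positive terms, then at most one zero, then negative terms. Hence there is $\xi\in I$ such that $g>0$ at the vertices of $I$ before $\xi$, and $g<0$ at those after $\xi$. By Lemma \ref{limit}, $\xi\neq x,y$. Since $u$ is strictly monotone in opposite directions on $[x,\xi]$ and $[\xi,y]$, its only extremum is at $\xi$.
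\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Write $u$ for the function in either theorem, and take $L=E=[p_0,p_1]$. The numbers $a=g(p_0)$ and $b=g(p_1)$ are not both zero. Indeed, otherwise $g=0$ and $u$ is constant on $E$, which is excluded in Theorem \ref{thm2}. In the harmonic case, (\ref{D}) then shows that $u$ is constant on the three vertices of the $m$-cell containing $E$. But the linear map given by (\ref{ext}), from the values at the vertices of a cell to those of a subcell of the next level, fixes constants and has determinant $\frac3{25}\neq0$. So $u$ would be constant on $V_0$, and hence on $\SG$.

The assertions on monotonicity now follow from Lemmas \ref{ratio} and \ref{shape}. For those on the endpoints, let $x_k\sim_kp_0$ lie in $E$, and put
\begin{equation*}
s_k=2^k\big(u(x_k)-u(p_0)\big)=2^kC_k\big(a+g(x_k)\big).
\end{equation*}
If $a\neq0$, then $s_{k+1}/s_k\to\frac65$ by Lemma \ref{limit}, so $\alpha^E(u)=\infty$. If $a=0$, then $s_{k+1}/s_k=\frac2{5-\lambda_{k+1}}\to\frac25$ by (\ref{mid}), so $\alpha^E(u)=0$. The same argument applies to $b$ and $\beta^E(u)$, and Lemma \ref{ratio} completes the proof.
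\end{proof}

\section{Counting extrema along edges}

We first decide which vertices are extrema.

\begin{lemma}\label{vertex}
Let $x\in V_k$, $k\geq m$, be an interior point of $L$, and for $j\geq k$ let $x_j^-,x_j^+\sim_jx$ be its two neighbors in $L$.

(1) If $g(x)\neq0$, then $u|_L$ has no extremum at $x$.

(2) If $g(x)=0$ and $g(x_k^-)g(x_k^+)<0$, then $u|_L$ has an extremum at $x$.
\end{lemma}

\begin{proof}
(1) By (\ref{inc}) and Lemma \ref{limit}, both $u(x)-u(x_j^-)$ and $u(x_j^+)-u(x)$ have the sign of $C_jg(x)$ for all large $j$.

(2) By (\ref{mid}), passing from $j$ to $j+1$ divides $g(x_j^-)$ and $g(x_j^+)$ by the same number, so their signs remain opposite. By (\ref{inc}), the increments of $u$ over $[x_j^-,x]$ and $[x,x_j^+]$ have opposite signs. For large $j$, $u$ is strictly monotone on both edges by Lemma \ref{shape}.
\end{proof}

For the rest of this section, $L=E=[p_0,p_1]$ is a single $m$-edge, and $g(p_0),g(p_1)$ are not both zero. By (\ref{mid}) and induction, $g$ never vanishes at both ends of an edge in $E$. Define
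\begin{equation*}
w(a,b)=\frac{1-\sgn(ab)}2,\qquad W_k=\sum_{[x,y]}w\big(g(x),g(y)\big),
\end{equation*}
where $\sgn0=0$ and the sum is over the $2^{k-m}$ $k$-edges in $E$. Thus an edge counts $1$ if $g$ has opposite signs at its ends, and $\frac12$ if $g$ vanishes at one end.

\begin{lemma}\label{count}
We have $N^E(u)=[W_k]$ for all large $k$. For every $k\geq m$,
\begin{equation}\label{W}
W_{k+1}=
\begin{cases}
W_k,&\text{if }\varepsilon_{k+1}=-1,\\
2^{k+1-m}-W_k,&\text{if }\varepsilon_{k+1}=1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Every interior vertex $z$ is the midpoint of an edge $[x,y]\subset E$, and if $g(z)=0$ then $g(x)=-g(y)\neq0$. So by Lemma \ref{vertex}, the extrema in $V_k$ are exactly the interior zeros of $g$ in $V_k$. Each of them contributes $\frac12+\frac12$ to $W_k$. For large $k$, Lemma \ref{shape} matches the other extrema with the $k$-edges that count $1$. All that remains of $W_k$ is $\frac12$ if $g$ vanishes at $p_0$ or $p_1$, and $0$ if not. This proves the first assertion.

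For $(a,b)\neq(0,0)$ we have
\begin{equation*}
\sgn(a+b)\,(\sgn a+\sgn b)=1+\sgn(ab),
\end{equation*}
both sides being $2$, $1$ or $0$ according as $ab$ is positive, zero or negative. With $c=(a+b)/(3-\lambda_{k+1})$, it follows from (\ref{sign}) that
\begin{equation*}
w(a,c)+w(c,b)=1+\varepsilon_{k+1}\frac{1+\sgn(ab)}2.
\end{equation*}
This is $w(a,b)$ if $\varepsilon_{k+1}=-1$, and $2-w(a,b)$ if $\varepsilon_{k+1}=1$. Summing over the $k$-edges gives (\ref{W}).
\end{proof}

The index $n$ obeys almost the same recursion.

\begin{lemma}\label{order}
In the setting of Theorem \ref{thm3}, let $\{\varepsilon_k\}_{k>m}$ be the signs of $\psi_n$. Put $n_m=0$ and
\begin{equation}\label{n}
n_{k+1}=
\begin{cases}
n_k,&\text{if }\varepsilon_{k+1}=-1,\\
2^{k+1-m}-1-n_k,&\text{if }\varepsilon_{k+1}=1.
\end{cases}
\end{equation}
Then $n_k=n$ for all large $k$. In particular, $\psi_0$ has $\varepsilon_k=-1$ for all $k>m$.
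\end{lemma}

\begin{proof}
Let $\varphi_\pm(t)=\frac12(5\pm\sqrt{25-4t})$ for $0<t<6$. Then $\varphi_-$ is increasing, $\varphi_+$ is decreasing, and $\varphi_-<\frac52<\varphi_+$. By induction, the $2^{k-m}$ choices of $\varepsilon_{m+1},\dots,\varepsilon_k$ give distinct values of $\lambda_k$, and $n_k$ is the rank of $\lambda_k$ among them, counted upwards from $0$. So each continuation of $u|_{V_m}$ has an eventual rank, and every non-negative integer occurs as one.

Given two different continuations, choose $k$ after which all signs of both are $-1$. Their graph eigenvalues at level $k$ differ, say $\lambda_k<\lambda_k'$, so the first has the smaller eventual rank. Since $\varphi_-'\geq\frac15$, the sequence $5^j(\lambda_j'-\lambda_j)$ is non-decreasing for $j\geq k$, and so $\lambda<\lambda'$ by (\ref{dec}). Hence the eventual rank numbers the continuations in order of increasing eigenvalue.
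\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The hypothesis on $m$ gives $\lambda_m<6$. By Lemma \ref{rule}, the numbers $a=g(p_0)$ and $b=g(p_1)$ are the same for $u$ and for all the $\psi_n$. They are not both zero, since $u$ is non-constant on $E$.

Apply Lemmas \ref{count} and \ref{order} to $\psi_n$. The quantity
\begin{equation*}
(-1)^{n_k}\big(W_k-n_k-\tfrac12\big)
\end{equation*}
does not depend on $k$: by (\ref{W}) and (\ref{n}), both factors are unchanged if $\varepsilon_{k+1}=-1$, and both are negated if $\varepsilon_{k+1}=1$. At $k=m$ it equals $-\frac12\sgn(ab)$. Taking $k$ large, we obtain
\begin{equation}\label{formula}
N^E(\psi_n)=\Big[n+\frac{1-(-1)^n\sgn(ab)}2\Big]=
\begin{cases}
2[\frac{n+1}2],&\text{if }ab>0,\\
n,&\text{if }ab=0,\\
2[\frac n2]+1,&\text{if }ab<0.
\end{cases}
\end{equation}
By Lemma \ref{ratio} applied to $\psi_0$, these are the three cases of the theorem.
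\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $L$ be the bottom or the left edge of $\SG$, oriented away from $q_0$. All three families vanish at $q_0$, so by (\ref{D}), $g(q_0)$ is $\frac2{6-\lambda_m}$ times the sum of the values at the two points $x\sim_mq_0$. The other values of $g$ on $L\cap V_m$ follow in turn from $g(x)+g(y)=u(y)-u(x)$. Then (\ref{formula}) counts the extrema inside the $m$-edges, and Lemma \ref{vertex} those at their common endpoints.

\textbf{1. The family $\psi_n^{(2)}$.} Take $m=1$, with $\lambda_1=2$. Along the bottom edge the function has the values $0,1,0$, and $g$ has the values $1,0,-1$. Each half contains $n$ extrema and the midpoint is one more, for a total of $2n+1$.

\textbf{2. The family $\psi_n^{(5)}$.} Take $m=1$, with $\lambda_1=5$. Along the bottom edge the function has the values $0,0,0$, and $g$ has the values $2,-2,2$. Along the left edge the function has the values $0,1,0$, and $g$ has the values $2,-1,0$. Neither midpoint is an extremum. So the totals are $2([\frac n2]\cdot2+1)=4[\frac n2]+2$ and $2[\frac n2]+1+n$.

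\textbf{3. The family $\psi_n^{(6)}$.} Take $m=3$, with $\lambda_3=3$. On $2$-cells, (\ref{ext}) reads $u(p_{01})=-\frac12\big(u(p_0)+u(p_1)\big)-u(p_2)$. The two points $x\sim_3q_0$ receive the values $-\frac12$ and $\frac12$, so $g(q_0)=0$. Along the bottom edge we find
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
\psi_n^{(6)}&0&-\frac12&-1&\frac12&2&\frac12&-1&-\frac12&0\\ \hline
g&0&-\frac12&0&\frac32&0&-\frac32&0&\frac12&0
\end{array}
\end{equation*}
Each of the eight $3$-edges contains $n$ extrema. The three interior zeros of $g$ lie between values of opposite signs, so they are extrema, while the other four interior points of $L\cap V_3$ are not. The total is $8n+3$. \qed

\end{document}
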